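\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\newcommand{\R}{\mathbf{R}}
\newcommand{\pa}{\partial}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tan}{\mathrm{Tan}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\codim}{\operatorname{codim}}

\title{Affine connections and singularities\\ of tangent varieties to submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The tangent spaces of a submanifold of affine space sweep out its \emph{tangent variety}, which is singular along the submanifold. For a generic curve in three-space the singularities are cuspidal edges and folded umbrellas \cite{Cleave}. More degenerate curves, and curves of higher codimension, are treated in \cite{Mond,Shcherbak,I1}.

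Ishikawa and Yamashita \cite{IY} replaced lines by the geodesics of an arbitrary affine connection, and proved that the generic list for curves does not change. Ishikawa then asked in general whether classifications obtained in flat spaces remain valid in curved ones \cite[\S1]{I2}. For submanifolds of dimension at least two, the generic classification has been open even in flat space. The tangent variety of a generic surface is not a frontal \cite{I1}, so the criteria used for curves do not apply.

\medskip

In this paper we treat submanifolds of every dimension and codimension. Let $\nabla$ be an affine connection on an $m$-manifold $M$, and let $f:N\to M$ be an immersion of an $n$-manifold, $1\le n<m$. The \emph{tangent map}
$$
\nabla\text{-}\Tan(f):\xi\mapsto \exp^\nabla(f_*\xi)\in M
$$
is defined near the zero section of $TN$. We call its germ at $0\in T_pN$ the \emph{tangent singularity} of $f$ at $p$. The space of immersions carries the Whitney $C^\infty$ topology, and we assume that it is not empty. There are three main theorems.

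\begin{Th}[Genericity 1: Topological classification]\label{top}
For all $1\le n<m$ there is a finite list of polynomial map-germs $(\R^{2n},0)\to(\R^m,0)$, depending only on $(n,m)$, with the following properties for every $N$, $M$ and $\nabla$.

{\rm (1)} For an open dense set of immersions $N\to M$, every tangent singularity is homeomorphic to a member of the list.

{\rm (2)} Each member of the list occurs, up to homeomorphism, on all immersions in some non-empty open set.
\end{Th}

\begin{Th}[Genericity 2: The nice dimensions]\label{nice}
Call $(n,m)$ \emph{nice} if
$$
n=1,\quad\text{or}\quad m=n+1\le 6,\quad\text{or}\quad n=2,\ m\ge 9,\quad\text{or}\quad m\ge\tbinom{n+3}{3}+n-1 .
$$

{\rm (1)} If $(n,m)$ is nice, Theorem \ref{top} holds with diffeomorphisms in place of homeomorphisms. The list is given in {\rm (a)--(d)} below.

{\rm (2)} If $(n,m)$ is not nice, then for every $N$, $M$ and $\nabla$ there is a non-empty open set $\mathcal U$ of immersions with the following property. Given any countable set of map-germs, a residual set of immersions in $\mathcal U$ have a tangent singularity diffeomorphic to none of them.
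\end{Th}

\begin{Th}[Dependence on the connection]\label{dep}
Let $n\ge3$ and $n+4\le m\le\binom{n+3}{3}-5$. Fix an immersion $f:N\to M$ and $p\in N$. Every connection on $M$ can be approximated by connections $\nabla$ with the following property. For all $(f',p')$ near $(f,p)$, the $\nabla$-tangent singularity of $f'$ at $p'$ is not diffeomorphic to any tangent singularity of any $n$-dimensional submanifold of flat $\R^m$.
\end{Th}

For tangent varieties, then, Ishikawa's question has the following answer. The flat generic classification is always valid topologically. It is valid differentiably whenever it is finite. For $n\geq 3$ it fails differentiably in all but at most $n+5$ of the other codimensions.

\medskip

Map-germs $F,F'$ are \emph{diffeomorphic} (resp.\ \emph{homeomorphic}) if $F'\circ h=h'\circ F$ for germs of diffeomorphisms (resp.\ homeomorphisms) $h,h'$. Our normal forms are germs $(v,y)\mapsto(g(v,y),y)$ with $v,y\in\R^n$, and we write only $g$.

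\smallskip\noindent
(a) For $m\ge\binom{n+3}{3}+n-1$ there is one germ, the \emph{generalized cuspidal edge}:
$$g=(\text{all monomials of degree $2$ and $3$ in $v$},\ 0,\dots,0).$$
(b) For $m=n+1\le6$ the germs are $g=h(v)+\sum_{i=1}^{\mu-1}y_ih_i(v)$. Here $h$ is a real normal form of type $A_\mu$, $D_\mu$ or $E_6$ in $n$ variables, with Milnor number $\mu\le n+1$. The $h_i$ form a basis of $\mm^2/\mm\langle\pa h/\pa v\rangle$, where $\mm$ is the maximal ideal.

\smallskip\noindent
(c) For $(n,m)=(1,3)$ they are the cuspidal edge $(v^2,v^3)$ and the folded umbrella $(v^2,yv^3)$.

\smallskip\noindent
(d) For $n=2$ and $m=9,10$ they are the generalized cuspidal edge and, with $v=(s,t)$,
\begin{align*}
&(s^2,\ st,\ t^2,\ s^3,\ st^2,\ t^3-\varepsilon s^2t,\ y_1s^2t), &&\varepsilon=1,\ -1,\ y_2 &&(m=9),\\
&(s^2,\ st,\ t^2,\ s^3,\ st^2,\ t^3-\varepsilon s^2t,\ y_1s^2t,\ y_2s^2t), &&\varepsilon=1,\ -1 &&(m=10).
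\end{align*}

The case $n=1$, $m\geq 3$ of Theorem \ref{nice} is Theorem 1.1 of \cite{IY}. Outside the nice dimensions, we prove that the list of Theorem \ref{top} exists but do not enumerate it.

\medskip

The proofs rest on one observation. A tangent map is a family of germs with zero linear part, and the jets of these germs can be varied freely by moving the submanifold, whatever the connection. We develop for such families analogues of Mather's classification of stable germs \cite{M4}, of his nice dimensions \cite{M6}, and of the Thom--Mather stratification theory \cite{GWPL,MN}. The methods are modelled on these works. Changing the ring over which the contact group is defined is in the spirit of Damon \cite{Damon}. For earlier uses of stratifications in generic differential geometry, see \cite{Wall}.

In \S\ref{s2} we put the tangent map in the form of a family and prove the transversality lemmas. In \S\ref{s3} we introduce the relevant contact group, and in \S\ref{s4} a universal polynomial family. Theorems \ref{top}, \ref{nice} and \ref{dep} are proved in \S\ref{s5}, \S\ref{s6} and \S\ref{s7}. In \S\ref{s8} we describe the moduli for surfaces in a five-dimensional space.

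Apart from homeomorphisms, all objects are $C^\infty$.

\section{Tangent map and singular family}\label{s2}

Put $c=m-n$. Let $E$ be the ring of function-germs of $v\in(\R^n,0)$, with maximal ideal $\mm$. In rings of germs with further variables, $\mm_v$ is the ideal generated by $v_1,\dots,v_n$. Let $S^d$ be the space of forms of degree $d$ in $v$, and set
$$
q=\dim S^2=\tfrac{n(n+1)}2,\qquad \kappa=\dim S^3=\tfrac{(n+2)q}{3},\qquad D=q+\kappa=\tbinom{n+3}{3}-n-1 .
$$
Let $J^r=(S^2\oplus\dots\oplus S^r)^c$, regarded as a space of polynomial maps $\R^n\to\R^c$.

A \emph{singular family} is a germ $g(v,y):(\R^n\times\R^n,0)\to\R^c$ with components in $\mm_v^2$. We write
$$F_g(v,y)=(g(v,y),y),\qquad \bar g=g(\cdot,0).$$
The part of degree $d$ in $v$ of the Taylor series of $g$ is denoted by $g_d$. Thus $j^rg=g_2+\dots+g_r$ is a map-germ $(\R^n,0)\to J^r$ in the variable $y$.

A chart $(y,z)\in\R^n\times\R^c$ of $M$ is \emph{adapted} to $f$ at $p$ if the image of a neighborhood of $p$ is a graph $z=\varphi(y)$. We then use $y$ as a coordinate on $N$, translated so that $p$ is the origin.

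\begin{Lem}\label{family}
In an adapted chart, the tangent singularity is diffeomorphic to $F_g$ for a singular family $g$ with
\begin{equation}\label{tri}
g_d(v,y)=\frac{1-d}{d!}\,d^{\,d}\varphi(y)(v,\dots,v)+b_d\bigl(j^{d-1}\varphi(y)\bigr)(v),\qquad d\ge2 .
\end{equation}
The smooth maps $b_d$ depend only on $\nabla$ and the chart, and vanish for the standard flat connection.
\end{Lem}

\begin{proof}
For a $c\times n$ matrix $P$ we have
$$\exp_{(x,z)}(\xi,P\xi)=(x+\xi,\ z+P\xi)+O(|\xi|^2).$$
Call the first component $y$ and put $v=x-y=-\xi+O(|\xi|^2)$. Solving for $\xi$, we write the second component as $z-Pv+B(x,z,P,v)$, where $B$ is smooth and $B=O(|v|^2)$.

Substitute $z=\varphi(x)$, $P=d\varphi(x)$ and $x=y+v$. Then $(v,y)$ are coordinates on $TN$. After the change $w=z-\varphi(y)$ in the target, the tangent map becomes $F_g$ with
$$
g=\varphi(y+v)-\varphi(y)-d\varphi(y+v)v+B\bigl(y+v,\varphi(y+v),d\varphi(y+v),v\bigr).
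$$
The first three terms give the first term of (\ref{tri}). Since $B=O(|v|^2)$, the part of degree $d$ of the last term involves at most $d-2$ derivatives of $d\varphi$.
\end{proof}

The system (\ref{tri}) is triangular, and $1-d\ne0$. Hence, for each chart, the rule $j^rf(p)\mapsto j^rg(0)$ is a \emph{surjective submersion} from an open subset of $J^r(N,M)$ to $J^r$. This is all that we use about $\nabla$ before \S\ref{s7}.

\begin{Lem}\label{trans}
{\rm (1)} Fix countably many charts and countably many submanifolds of $J^r$. For a residual set of immersions, $j^rg$ is transverse to all these submanifolds, in each of the charts wherever it is adapted.

{\rm (2)} Let $\cS$ be a finite Whitney stratification of $J^r$. The immersions for which every point has an adapted chart where $j^rg$ is transverse to $\cS$ form an open dense set.
\end{Lem}

\begin{proof}
Part (1) is Thom's transversality theorem \cite{GG}, applied to the preimages under the above submersions. It gives the density in (2), since countably many charts suffice to provide an adapted chart for every $n$-plane. By Whitney's condition (a), the condition in (2) says that $j^{r+1}f$ takes values in a certain open subset of $J^{r+1}(N,M)$. So it is open.
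\end{proof}

The derivatives of $j^rg$ in $y$ are not free, so the next statement needs an argument.

\begin{Lem}\label{occur}
Let $S\subset J^r$ be a non-empty submanifold of codimension $s\le n$. There are a chart and a non-empty open set of immersions for which $j^rg$ meets $S$ transversally at some point.
\end{Lem}

\begin{proof}
Take an immersion $f_0$ and a box-shaped chart in which a piece of $f_0(N)$ is $\{z=0\}$. The preimage $\widetilde S$ of $S$ in the space of $r$-jets of graphs in this box is a non-empty submanifold of codimension $s$. Let $\mathcal P$ be the space of polynomial maps $\R^n\to\R^c$ of degree at most $2r+1$. Their $r$-jets at two distinct points are arbitrary. Therefore
\begin{align*}
X_1&=\{(y,\varphi):j^r\varphi(y)\in\widetilde S\},\\
X_2&=\{(y,y',\varphi):y\ne y',\ j^r\varphi(y),\,j^r\varphi(y')\in\widetilde S\}
\end{align*}
are manifolds of dimensions $\dim\mathcal P+n-s$ and $\dim\mathcal P+2(n-s)$, and $X_1\neq\emptyset$.

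Suppose that $X_1\to\mathcal P$ is nowhere a submersion. On some open set it has constant rank $\dim\mathcal P-\delta$ with $\delta\ge1$, and fibers of dimension $n-s+\delta\ge1$. Pairs of distinct points in these fibers form a submanifold of $X_2$ of dimension $\dim\mathcal P+2(n-s)+\delta$, which is impossible.

So the projection is a submersion at some $(y,\varphi)$. This means that $j^r\varphi$ is transverse to $\widetilde S$ at $y$. Cut off $\varphi$ near $y$ and insert its graph into $f_0$. A transverse intersection persists under small perturbations.
\end{proof}

\section{Relative contact group and stability}\label{s3}

Let $\mathcal O=\R+\mm^2\subset E$. Let $\cK'$ be the group of transformations $\bar g\mapsto A\cdot(\bar g\circ h)$ of $\mm^2E^c$, where $h$ is a diffeomorphism-germ of $(\R^n,0)$ and $A\in\GL_c(\mathcal O)$. It differs from Mather's contact group in that $A$ has no linear terms. It acts algebraically on each $J^r$. The tangent space to the orbit of $\bar g$ is
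$$
T(\bar g)=\pa_v\bar g\,(\mm E^n)+(\bar g)\,\mm^2E^c+\langle \bar g^\lambda e_\mu\rangle_\R ,
$$
where $(\bar g)$ is the ideal generated by the components $\bar g^\lambda$, and $e_\mu$ is the standard basis of $\R^c$.

For $a\in J^3$ let $L\subset S^2\oplus S^3$ be the span of its components. Let $L_2$ be the projection of $L$ to $S^2$, and let $L_3=L\cap S^3$. For a singular family these symbols refer to $j^3g(0)$. Two elements of $J^3$ are $\cK'$-equivalent exactly when their spans lie in one orbit of the group $H$ of $2$-jets of diffeomorphisms. We have $\dim H=n^2+nq$. On $L_2$ and $L_3$ this group acts through $\mathrm{PGL}_n$.

\begin{Lem}\label{inv}
Let $g,g'$ be singular families, and suppose that the space $L_2$ of $g$ contains a non-degenerate form. If $F_g$ and $F_{g'}$ are diffeomorphic, then $\bar g$ and $\bar g'$ are $\cK'$-equivalent. Moreover
\begin{equation}\label{rel}
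g(v,y)\equiv A(y)\,g'\bigl(V(v,y),\sigma(y)\bigr)\pmod{\mm_v^4}
\end{equation}
for a diffeomorphism-germ $\sigma$, an invertible matrix $A(y)$, and a smooth family $V(\cdot,y)$ of diffeomorphism-germs fixing $0$.
\end{Lem}

\begin{proof}
Let $F_{g'}\circ h=h'\circ F_g$. The differential of $F_g$ has rank $n$ exactly where $\pa_vg=0$. By the hypothesis and the implicit function theorem, this set is $Z=\{v=0\}$. The corresponding set for $g'$ contains $Z$. Hence $h^{-1}(Z)\subset Z$, and equality holds by dimension.

It follows that $h'$ preserves $\{w=0\}$. So $h'(w,y)=(C(w,y)w,\,Y(w,y))$, with $C$ invertible and $\sigma=Y(0,\cdot)$ a diffeomorphism-germ. Then $h=(V,Y(g,y))$, where $V(0,y)=0$ and $\pa_vV$ is invertible, and
$$
g'\bigl(V,Y(g,y)\bigr)=C(g,y)\,g .
$$
The left side differs from $g'(V,\sigma(y))$, and the right side from $C(0,y)g$, by vectors with entries in $(g)\mm_v^2$. This gives (\ref{rel}), and for $y=0$ it gives the $\cK'$-equivalence.
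\end{proof}

We call a singular family $g$ \emph{stable} if
$$
\mm^2E^c=T(\bar g)+\langle\pa_{y_1}g(\cdot,0),\dots,\pa_{y_n}g(\cdot,0)\rangle_\R .
$$
This property is preserved when $\cK'$ acts on $g$ in the variable $v$. If $\mm^{r+1}E^c\subset T(\bar g)$, it means that $j^rg$ is transverse to the orbit of $j^rg(0)$.

\begin{Prop}\label{stab}
If $g,g'$ are stable and $\bar g,\bar g'$ are $\cK'$-equivalent, then $F_g$ and $F_{g'}$ are diffeomorphic.
\end{Prop}

\begin{proof}
First consider a path $g(v,y,\tau)$ of stable families such that $\pa_\tau g$ has entries in $(g,y)\mm_v^2$. We claim that the diffeomorphism class of $F_g$ is constant along it.

Fix $\tau_0$, let $\cE$ be the ring of germs in $(v,y,\tau)$ at $(0,0,\tau_0)$, and put
$$\Phi=(g,y,\tau),\qquad \cM=\mm_v^2\cE^c/\pa_vg\,(\mm_v\cE^n).$$
By stability, the quotient of $\cM$ by the maximal ideal of the target is spanned by the $g^\lambda e_\mu$ and the $\pa_{y_i}g$. By Malgrange's preparation theorem \cite{GG}, these generate $\cM$ over the ring of the target. Since $\pa_\tau g\in(g,y)\cM$, we obtain
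$$
\pa_\tau g=\pa_vg\cdot\xi+(\Lambda\circ\Phi)\,g+\pa_yg\cdot(\eta\circ\Phi),
$$
with $\xi\in\mm_v\cE^n$, and with a matrix $\Lambda$ and a vector $\eta$ vanishing on $\{w=y=0\}$. The vector fields
$$\pa_\tau-\xi\,\pa_v-(\eta\circ\Phi)\,\pa_y\qquad\text{and}\qquad\pa_\tau+(\Lambda w)\,\pa_w-\eta\,\pa_y$$
are $\Phi$-related and equal $\pa_\tau$ on the $\tau$-axis. Their flows prove the claim.

Diffeomorphisms in $v$ and constant matrices do not change the class of $F_g$. If $A$ has entries in $\mm^2$, the claim applies to the path $(1+\tau A)g$. So we may assume $\bar g=\bar g'$.

Now $\pa_yg$ and $\pa_yg'$ define two linear surjections $\R^n\to\mm^2E^c/T(\bar g)$. After reflecting $y$ in one family if necessary, we can join them by a path of surjections. Add to $(1-\tau)g+\tau g'$ a term linear in $y$, with coefficients in a complement of $T(\bar g)$, so as to realize this path. The result is a path of stable families with constant $\bar g$, and the claim applies again.
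\end{proof}

\section{Universal family and stratification}\label{s4}

For $a\in\mm E^c$ consider the condition
\begin{equation}\label{fin}
\mm^kE^c\subset\pa_va\,(E^n)+(a)E^c .
\end{equation}
Tougeron's theorem (\cite{Tougeron}, \cite[Ch.~III, \S7]{GWPL}) says that for every $d$ there are $k\geq 1$ and an algebraic set of $(k+1)$-jets, of codimension greater than $d$, outside which (\ref{fin}) holds. Take $d=n+nc$. Jets with zero linear part have codimension $nc$. So, putting $r=2k+1$ and $J=J^r$, we get an algebraic set $W\subset J$ of codimension greater than $n$ such that (\ref{fin}) holds on $J\setminus W$.

The \emph{universal family} is the polynomial map
$$
\Pi:\R^n\times J\to\R^c\times J,\qquad\Pi(v,a)=(a(v),a).
$$
Let $\Psi:(\R^m,0)\to(\R^c\times J,(0,a))$ be transverse to $\Pi$. We denote by $\Psi^*\Pi$ the projection of the fiber product to $\R^m$, taken as a germ at the point given by $(0,a)$ and $0$.

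\begin{Prop}\label{red}
Let $g$ be a singular family with $a_0=j^rg(0)\notin W$. Then $F_g$ is diffeomorphic to $\Psi^*\Pi$ for a germ $\Psi$ having the same $1$-jet at $0$ as $(w,y)\mapsto(w,j^rg(y))$.
\end{Prop}

\begin{proof}
Put $\rho=g-j^rg$, which has entries in $\mm_v^{2k+2}$. Consider
$$
G(v,y,a,\tau)=a(v)+\tau\rho(v,y),\qquad\Phi=(G,y,a,\tau)
$$
along the segment $v=y=0$, $a=a_0$, $0\le\tau\le1$. Let $\cE$ be the ring of germs at a point of this segment. Let $I$ be the ideal of the target ring generated by $w$, $y$ and $a-a_0$. It acts on $\cE$-modules through $\Phi$.

Modulo $(y,a-a_0)+\mm_v^r$, the entries of $G$ and $\pa_vG$ agree with those of $a_0$ and $\pa_va_0$. Hence (\ref{fin}) and Nakayama's lemma give
$$
\mm_v^k\cE^c\subset\pa_vG\,(\cE^n)+I\cE^c .
$$
Multiplying by $\mm_v^2$, we see that the module $\cM=\mm_v^2\cE^c/\pa_vG\,(\mm_v\cE^n)$ satisfies $\mm_v^k\cM\subset I\cM$. This has two consequences. By the preparation theorem, $\cM$ is generated over the target ring by the monomial vectors of degrees $2,\dots,k+1$, which belong to $J$. Also, the class of $\rho$ lies in $\mm_v^{2k}\cM\subset I^2\cM$. Therefore
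$$
\rho=\pa_vG\cdot\xi+(\beta\circ\Phi)(v),
$$
where $\xi\in\mm_v\cE^n$ and $\beta$ is a $J$-valued function on the target with components in $I^2$. A partition of unity in $\tau$ gives such $\xi,\beta$ along the whole segment.

The fields $\pa_\tau-\xi\,\pa_v-(\beta\circ\Phi)\,\pa_a$ and $\pa_\tau-\beta\,\pa_a$ are $\Phi$-related, and equal $\pa_\tau$ on the segment and its image. Their flows identify $\Phi|_{\tau=1}$ with $\Phi|_{\tau=0}=\Pi\times\id_y$. Since $\beta$ has components in $I^2$, the resulting diffeomorphism $\chi$ of the target has the $1$-jet of the identity at $(0,0,a_0)$.

Finally, $F_g$ is the pull-back of $\Phi|_{\tau=1}$ by $\iota(w,y)=(w,y,j^rg(y))$. We take for $\Psi$ the composite of $\chi\circ\iota$ with the projection which forgets $y$.
\end{proof}

Let $\Sigma$ be the set where $\Pi$ is not a submersion. Remove from $\R^n\times J$ the points of $\Sigma$ which are not isolated in their fiber of the complexification of $\Pi|_\Sigma$. By semicontinuity of fiber dimension, what remains is a Zariski open set $U$. The map $\Pi$ has finite fibers on $\Sigma\cap U$. By (\ref{fin}), $U$ contains $\{0\}\times(J\setminus W)$.

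Recall that a \emph{Thom stratification} of a map is a pair of Whitney stratifications of its source and target, such that strata are mapped submersively into strata and Thom's condition $(a_f)$ holds.

\begin{Lem}\label{strat}
The map $\Pi|_U$ has a finite semialgebraic Thom stratification with connected strata, such that $\{0\}\times J$ and $\{0\}\times W$ are unions of target strata. If $\{0\}\times S$ is a target stratum with $S\not\subset W$, then $\{0\}\times S\subset U$ is a source stratum.
\end{Lem}

\begin{proof}
We use Whitney's theorem that, for semialgebraic manifolds $X,X'$, the set of points of $X$ where $X'$ is not Whitney regular over $X$ is semialgebraic of dimension less than $\dim X$ \cite[Ch.~I]{GWPL}. All preimages below are taken in $U$.

Suppose that the strata have been constructed over the complement of a closed semialgebraic set $Y\subset\R^c\times J$ of dimension $d$. At the start, $Y$ is the whole target. Remove from $Y$ a closed semialgebraic set of smaller dimension, so that the remainder $T$ has the following properties.
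\begin{itemize}
\item $T$ is a $d$-manifold, and the earlier target strata are regular over it. Each of $\{0\}\times J$ and $\{0\}\times W$ contains or misses each component of $T$.
\item $X=\Sigma\cap\Pi^{-1}(T)$ is a manifold, possibly empty, and $X\to T$ is a local diffeomorphism.
\item The manifold $X'=\Pi^{-1}(T)\setminus\Sigma$ and the earlier source strata are regular over $X$.
\end{itemize}
This is possible because $\dim(\Sigma\cap\Pi^{-1}(Y))\le d$, by finiteness of the fibers. Each condition thus fails only over a set of dimension less than $d$, whose closure we remove. Take the components of $T$, $X$ and $X'$ as new strata, and continue by descending induction.

Near a point outside $\Sigma$, the source strata are the preimages of the target strata under a submersion. There Whitney's conditions hold, and so does Thom's, since the kernel of $d\Pi$ on each stratum is the full kernel. Over a stratum inside $\Sigma$, Whitney's conditions hold by construction. Thom's condition is trivial there, because $\Pi$ immerses that stratum.

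For the last assertion, note that $\{0\}\times S\subset\Sigma\cap U$ is closed in the corresponding $X$ and has the same dimension. So it is a component of $X$.
\end{proof}

The target strata in $\{0\}\times J$ define a finite Whitney stratification $\cS$ of $J$. It depends only on $(n,m)$.

We need Thom's second isotopy lemma in its local form (\cite[Ch.~II]{GWPL}, \cite[\S\S10--11]{MN}; properness is needed there only to make the flows complete). Let $F$ be a Thom stratified map-germ, and let $\pi$ be a submersion from its target to $\R^e$. Suppose that $\pi\circ F$ and $\pi$ are local diffeomorphisms on the strata through the base points. Then $F$ is homeomorphic to the product of $\id_{\R^e}$ with the restriction of $F$ over one fiber of $\pi$. The homeomorphisms preserve strata and commute with the projections to $\R^e$.

\begin{Prop}\label{iso}
Let $S\in\cS$ have codimension at most $n$, and put $T=\{0\}\times S$. All germs $\Psi^*\Pi$, with $\Psi(0)\in T$ and $\Psi$ transverse to $T$, are homeomorphic.
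\end{Prop}

\begin{proof}
Since $\codim W>n$, we have $S\not\subset W$. The manifold $T$ is connected. The linear maps from $\R^m$ transverse to a given tangent space of $T$ form either a connected set or two components exchanged by a reflection of $\R^m$. Hence, up to a reflection, any two such germs are joined by a path $\Psi_\tau$ of such germs.

Fix $\tau_0$ and put $\widetilde\Psi(x,\tau)=\Psi_\tau(x)$. This germ is transverse to $T$, and so to all nearby strata. The stratifications of Lemma \ref{strat} therefore pull back to Whitney stratifications for $\widetilde\Psi^*\Pi$. They form a Thom stratification, since the kernels along the strata are unchanged.

The target stratum through the base point is $Z=\widetilde\Psi^{-1}(T)$. It contains the $\tau$-axis and has dimension $e+1$, where $e=n-\codim S$. By the last assertion of Lemma \ref{strat}, the source stratum through the base point is mapped diffeomorphically onto $Z$.

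Choose a submersion $\pi=(\pi',\tau)$ to $\R^e\times\R$ which is a local diffeomorphism on $Z$ and has $\pi'(0,\tau)=0$. By the isotopy lemma, for all $\tau$ near $\tau_0$ the germ $\Psi_\tau^*\Pi$ is homeomorphic to the product of $\id_{\R^e}$ with one fixed germ. Thus its topological type is locally constant in $\tau$.
\end{proof}

\section{Proof of genericity theorem 1}\label{s5}

\begin{proof}[Proof of Theorem \ref{top}]
For each $S\in\cS$ of codimension at most $n$, choose $a_0\in S$ and $a_1,\dots,a_n\in J$ such that $y\mapsto a_0+\sum y_ia_i$ is transverse to $S$ at $0$. Put $g_S=a_0(v)+\sum y_ia_i(v)$. Our list consists of the germs $F_{g_S}$. It is finite, and no connection enters its definition.

Let $g$ be a singular family such that $j^rg$ meets $S$ transversally at $0$. The germ $\Psi$ of Proposition \ref{red} is then transverse to $\{0\}\times S$, since this is a condition on its $1$-jet. By Proposition \ref{iso}, $F_g$ is homeomorphic to $F_{g_S}$.

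A map from $\R^n$ transverse to $\cS$ meets only strata of codimension at most $n$. So (1) follows from Lemmas \ref{family} and \ref{trans}(2), and (2) follows from Lemma \ref{occur}.
\end{proof}

\section{Proof of genericity theorem 2}\label{s6}

We shall use repeatedly that the elements of $J^3$ with $\dim L=\ell$ form a manifold of codimension $(c-\ell)(D-\ell)$, which submerses onto the Grassmannian of $\ell$-planes in $S^2\oplus S^3$. The same holds for $J^2$ and $L_2$, with $q$ in place of $D$.

\begin{proof}[Proof of Theorem \ref{nice}\,{\rm (1)}]
In each case we find finitely many orbits in some $J^r$ whose complement has codimension greater than $n$. We show that any family transverse to one of these orbits is stable, and that its $\bar g$ is $\cK'$-equivalent to that of one of the listed normal forms. Each normal form will be transverse to its own orbit. The theorem then follows from Proposition \ref{stab}, from Lemma \ref{trans}(2) applied to a Whitney stratification compatible with the orbits, and from Lemma \ref{occur}.

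\emph{The case $c=1$, $n\le5$.} By Arnol'd's classification \cite{Arnold}, outside a set of codimension greater than $n$ in $J^7$ every jet is that of a $7$-determined germ right equivalent to some $h$ in (b). Since $h$ is weighted homogeneous, $T(h)=\mm\langle\pa h/\pa v\rangle$. This space contains $\mm^8$ and has codimension $\mu-1$ in $\mm^2$. This gives (b).

In the remaining cases all our orbits have $L_2=S^2$. Then $(\bar g)\mm^2=\mm^4$ by Nakayama's lemma. So $\bar g$ is $\cK'$-equivalent to its $3$-jet, and stability means transversality to the orbit in $J^3$.

\emph{The case $c\ge D+n$.} The condition $\dim L<D$ has codimension $c-D+1>n$. Its complement is a single open orbit, which gives (a).

\emph{The case $n=1$, $c=2$.} The condition $L_2=0$ has codimension $2$. Otherwise either $L=S^2\oplus S^3$, or $L=\langle v^2+bv^3\rangle$, which is equivalent to $\langle v^2\rangle$. This gives (c).

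\emph{The case $n=2$, $c=7,8$.} Here $D=7$. The jets with $\dim L=7$ form the open orbit, and those with $\dim L\le5$ have codimension at least $4$. Those with $\dim L=6$ have codimension $c-6$. For them, $L$ is the kernel of a functional $(\alpha_2,\alpha_3)$ on $S^2\oplus S^3$. We regard $\alpha_3$ as the binary cubic $(X,Y)\mapsto\alpha_3((Xs+Yt)^3)$. That it is a cube (or zero) imposes two more conditions, so we discard this possibility. In particular $L_2=S^2$.

A substitution $v\mapsto v+\xi(v)$, with $\xi$ quadratic, changes $\alpha_2$ by the functional $Q\mapsto\alpha_3(dQ\cdot\xi)$. Every functional on $S^2$ arises in this way. Otherwise some $Q\ne0$ would be annihilated by all of them. A non-zero partial derivative $l$ of $Q$ would then satisfy $\alpha_3(lS^2)=0$, and $\alpha_3$ would be a cube.

So we can make $\alpha_2=0$, and the orbit is determined by the real type of $\alpha_3$. The types are $3X^2Y+\varepsilon Y^3$ with $\varepsilon=\pm1,0$, and the kernel of this functional is $\langle s^3,st^2,t^3-\varepsilon s^2t\rangle$. The orbits with $\varepsilon=\pm1$ have codimension $c-6$. The one with $\varepsilon=0$ has codimension $c-5$, and is needed only for $c=7$.

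In (d), the terms $y_is^2t$ make the family transverse to $\{\dim L=6\}$. For $c=7$ and $\varepsilon=y_2$, the discriminant of $\alpha_3$ has a simple zero along $\{y_1=0\}$. So these families are transverse to their orbits.
\end{proof}

\begin{Lem}\label{moduli}
If $(n,m)$ is not nice, there is a non-empty semialgebraic submanifold $B$ of some $J^r$, of codimension at most $n$, with the following property. For every map-germ $F$, the jets $j^rg(0)\in B$ of the singular families with $F_g$ diffeomorphic to $F$ lie in a semialgebraic subset of $B$ of smaller dimension.
\end{Lem}

\begin{proof}
The pairs which are not nice are those with $c=1$, $n\ge6$; with $n=2$, $2\le c\le6$; and with $n\ge3$, $2\le c<D+n$.

\emph{The case $c=1$, $n\ge6$.} Let $B\subset J^3$ consist of the jets whose quadratic part has a three-dimensional kernel. It has codimension $6$. The diffeomorphism class of $F_g$ determines the local algebra $E/(\bar g)$, and hence the contact class of $\bar g$ \cite{M4}. It therefore determines the restriction of the cubic part to the kernel, up to $\GL_3$. Ternary cubics have $10>\dim\GL_3$ coefficients, which proves the claim.

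In all other cases we take $B$ inside the open set where $L_2$ contains a non-degenerate form. By Lemma \ref{inv}, it then suffices to show that each $\cK'$-orbit meets $B$ in a set of smaller dimension.

\emph{The cases $c\geq2$, $(n,c)\ne(2,2)$.} Define $B$ by the rank condition in the following table. Where the invariant is $L_3$, also require $L_2=S^2$. The invariant is a submersion from $B$ to a Grassmannian. The last column compares the dimension of this Grassmannian with that of the group acting on it, which is $\mathrm{PGL}_n$ for $L_2$ and $L_3$, and $H$ for $L$.
\begin{center}\small
\begin{tabular}{l|l|c|c|l}
range & rank condition & $\codim B$ & invariant & dimensions\\ \hline
$n\ge4$, $2\le c\le q$ & $\dim L_2=\min(c,q-2)$ & $0,2,4$ & $L_2$ & $\ge2(q-2)>n^2-1$\\
$n\ge3$, $q<c<D+n$ & $\dim L=\min(c,D-1)$ & $\le n$ & $L_3$ & $\ge\kappa-1>n^2-1$\\
$n=3$, $2\le c\le6$ & $\dim L=c$ & $0$ & $L$ & $c(16-c)>27$\\
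$n=2$, $c=3,4$ & $\dim L=c$ & $0$ & $L$ & $12>10$\\
$n=2$, $c=5,6$ & $\dim L=5$ & $0,2$ & $L_3$ & $4>3$
\end{tabular}
\end{center}
Here we used $2(q-2)=n^2+n-4$ and $\kappa-n^2=n(n-1)(n-2)/6$. In every row all orbits in the Grassmannian have positive codimension, and so do their preimages in $B$.

\emph{The case $n=c=2$.} Write $v=(s,t)$. The pairs of binary quadratic forms linearly equivalent to $(s^2,st)$ form a hypersurface in $J^2$. Consider the jets $a=(a^1,a^2)\in J^4$ with quadratic part $(s^2,st)$ and no term $t^3$ in $a^1$. The jets linearly equivalent to these form a semialgebraic set of codimension at most $2$. Let $B$ be a semialgebraic submanifold of it with $\codim B\le2$. We show that the orbit of each such $a$ has codimension at least $3$.

Give $s,t$ the weights $2,1$. Then $a^1$ has only terms of weight $\ge4$, and $a^2$ only terms of weight $\ge3$. Divide $J^4$ by the monomials of weight $>4$ in the first component and of weight $>3$ in the second. The quotient has dimension $9$, with basis
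$$
(t^2,\ st,\ t^3,\ s^2,\ st^2,\ t^4)\,e_1,\qquad(t^2,\ st,\ t^3)\,e_2 .
$$
By weight, the image of $T(a)$ in this quotient is spanned by the seven vectors
$$
t\pa_sa,\quad t^2\pa_sa,\quad s\pa_sa,\quad t\pa_ta,\quad a^1e_1,\quad a^2e_1,\quad a^2e_2 .
$$
There they satisfy Euler's relation $2s\pa_sa+t\pa_ta=4a^1e_1+3a^2e_2$. So the image has dimension at most $6$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nice}\,{\rm (2)}]
Let $\mathcal U$ be the open set given by Lemma \ref{occur} for $B$. For countably many germs, the exceptional subsets of $B$ in Lemma \ref{moduli} are covered by countably many submanifolds $B_i\subset B$ of smaller dimension. By Lemma \ref{trans}(1), for a residual set of $f\in\mathcal U$ the map $j^rg$ is transverse to $B$ and to all the $B_i$. The preimage of $B$ is then a non-empty manifold. The preimages of the $B_i$ are submanifolds of it of smaller dimension, or empty, so they do not cover it. At any remaining point the tangent singularity is diffeomorphic to none of the given germs.
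\end{proof}

\section{Proof of the dependence theorem}\label{s7}

In flat space the whole family $g$ comes from $c$ functions of $n$ variables. We show that a connection supplies more functions than the equivalences (\ref{rel}) can absorb.

\begin{Lem}\label{vary}
Take a chart in which the submanifold is $\{z=0\}$. Use indices $i,j$ for $y$ and $\lambda,\mu$ for $z$.

{\rm (1)} Adding a symmetric term $P^\lambda_{ij}(y)$ to the Christoffel symbols $\Gamma^\lambda_{ij}$ changes $g_2$ by $-\frac12P(y)(v,v)$.

{\rm (2)} Adding $A^\lambda_{i\mu}(y)$ to both $\Gamma^\lambda_{i\mu}$ and $\Gamma^\lambda_{\mu i}$ leaves $g_2$ unchanged, and changes $g_3$ by $\frac23\sum_iv_iA_i(y)\,g_2$. Here $A_i$ is the matrix $(A^\lambda_{i\mu})$.
\end{Lem}

\begin{proof}
Consider the geodesic with initial point $(x,0)$ and initial velocity $(\xi,0)$. It has $\ddot z^\lambda(0)=-\Gamma^\lambda_{ij}\xi^i\xi^j$. As $\xi=-v+O(|v|^2)$, we get $g_2^\lambda=-\frac12\Gamma^\lambda_{ij}v_iv_j$, which proves (1).

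The change in (2) does not affect $\ddot y(0)$ or $\ddot z(0)$. Differentiating the geodesic equation shows that it changes $\dddot z(0)$ by $-2\sum\xi^iA_i\,\ddot z(0)$. Divide by $3!$, and substitute $\xi=-v$ and $\ddot z(0)=2g_2$ to leading order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dep}]
The hypothesis says that $n\ge3$ and $4\le c\le D-4$. Put $r=3$ if $nc\ge\kappa$, and $r=2$ otherwise. Let $N_k=\binom{n+k}{n}$. The space of $k$-jets of maps $(\R^n,0)\to J^r$ has dimension $N_k\dim J^r$.

In this space consider the $k$-jets of
$$
y\mapsto\text{the $r$-jet in $v$ of }A(y)\,g'(V(v,y),\sigma(y)),
$$
where $g'$ is given by (\ref{tri}) with all $b_d=0$, and $A,V,\sigma$ are as in (\ref{rel}). Let $Z_k$ be the closure of this set of jets. The set is the image of a polynomial map of the $(k+r)$-jet of $\varphi$ and the $k$-jets in $y$ of $\sigma$, of $A$, and of the $(r-1)$-jet of $V$. For $r=2$ we may normalize $|\det\pa_vV(0,y)|=1$, by absorbing a scalar into $A$. Thus $Z_k$ is semialgebraic, and
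$$
\dim Z_k\le cN_{k+r}+N_k\cdot
\begin{cases}
n+c^2+n^2-1&(r=2),\\
n+c^2+n^2+nq&(r=3).
\end{cases}
$$
Since $N_{k+r}/N_k\to1$, the set $Z_k$ has positive codimension for large $k$, provided that
$$
c(q-c-1)\ge2q\quad(r=2),\qquad\qquad c(D-c-1)>3\kappa\quad(r=3).
$$
The second inequality holds at $c=4$ and at $c=D-4$, hence in between by concavity. For the first, the conditions $4\le c<\kappa/n$ force either $n=c=4$, where equality holds, or $n\ge5$ and $c\le q-4$. In the latter case $c(q-c-1)\ge3(q-4)\ge2q$. Fix such a $k$.

We now perturb a given connection near $f(p)$. By the theorem of Hochster and Laksov \cite{HL}, $c$ general quadratic forms generate a space of cubics of dimension $\min(nc,\kappa)$. So by Lemma \ref{vary}(1) we can first arrange that $L_2$ contains a non-degenerate form and, if $r=3$, that $S^1L_2=S^3$.

Next take $P$ and $A_i$ in Lemma \ref{vary} to be polynomials of degree at most $k$, cut off away from $f(p)$. The map from $(P,A_i)$ to the $k$-jet of $j^rg$ at $0$ is a submersion at the zero perturbation. Indeed, $P$ varies $g_2$ arbitrarily. When $r=3$, the linear map $(A_i)\mapsto\sum v_iA_ig_2(\cdot,y)$ is onto $(S^3)^c$ for $y$ near $0$, so the $A_i$ vary $g_3$ arbitrarily while fixing $g_2$. Hence an arbitrarily small perturbation takes this $k$-jet outside $Z_k$.

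Both this condition and the existence of a non-degenerate form in $L_2$ persist for $(f',p')$ near $(f,p)$. By Lemma \ref{inv}, together they exclude a diffeomorphism with any flat tangent singularity.
\end{proof}

\begin{Rem}
When $c(q-c-1)\ge2q$, the argument with $r=2$ applies, and only Lemma \ref{vary}(1) is needed. That change is realized by adding $-2\sum z^\lambda P^\lambda_{ij}\,dy^idy^j$ to a Riemannian metric in Fermi coordinates. In this range, which includes $n\ge5$ and $3\le c\le q-4$, the conclusion of Theorem \ref{dep} therefore holds within the class of Riemannian metrics.
\end{Rem}

\section{Tangent varieties to surfaces and binary quintics}\label{s8}

By Theorem \ref{nice}, the tangent singularities of generic surfaces have a finite differentiable classification exactly when $m=3$ or $m\ge9$. For $m=5$, the dimension considered for Legendre surfaces in \cite{I1}, the moduli have a classical form.

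\begin{Ex}
Let $(n,m)=(2,5)$, and consider a point where $L_2=S^2$. Put
$$Q=\det(\pa_sg_2,\ \pa_tg_2,\ g_3).$$
This is a binary quintic depending on $y$. In flat space its roots are the principal directions of Segre \cite{Segre}. If we normalize $g_2=(s^2,st,t^2)$ and write $g_3=(C_1,C_2,C_3)$, then
$$Q=2(t^2C_1-2stC_2+s^2C_3).$$
The map $g_3\mapsto Q$ is onto $S^5$. Its six-dimensional kernel consists of the terms $\pa_vg_2\cdot\xi$ with $\xi$ quadratic, which are the changes produced by substitutions $v\mapsto v+\xi(v)$. Hence the $\cK'$-classes with $L_2=S^2$ correspond to binary quintics up to linear substitution.

By Lemma \ref{inv}, the class of $Q$ is an invariant of the tangent singularity. By Proposition \ref{stab}, it is a complete invariant at the points where $y\mapsto Q$ is transverse to its $\GL_2$-orbit. Both statements hold for every connection.
\end{Ex}

Two problems remain. One is to enumerate the list of Theorem \ref{top} outside the nice dimensions, beginning with surfaces. The other is to decide whether the generic differentiable types depend on the connection in the dimensions covered by neither Theorem \ref{nice}(1) nor Theorem \ref{dep}.

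\end{document}
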